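\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\pred}{\widehat{y}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\Left}{\mathrm{Left}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Efficient Batch Learning Does Not Imply\\ Efficient Transductive Online Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kakade and Kalai (2005) converted any efficient proper agnostic batch learner into an efficient transductive online learner, and asked whether the two models are also equivalent in the realizable case. We show that they are not, provided one-way functions exist. We construct a class that is properly PAC learnable in polynomial time, yet on which every polynomial-time online learner errs on a $1/2-o(1)$ fraction of a noiseless sequence of any polynomial length, even when it sees all the unlabeled points and their order in advance. The construction stores ciphertexts in the unlabeled points and spreads their keys thinly over the labels.

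We also prove an unconditional lower bound. A learner that accesses a class of size $2^d$ through a consistency oracle needs $\exp(\Omega(d/\log^3T))$ calls to make fewer than $T/4$ mistakes on a known sequence of length $T$. Both results extend to prediction with logarithmic loss.
\end{abstract}

\section{Introduction}

We consider online binary classification when the unlabeled data are available beforehand. The learner receives a sequence $x_1,\ldots,x_T\in\X$. On round $t=1,\ldots,T$, it announces a possibly randomized prediction $\pred_t\in\bits$ and is then told the label $y_t$. This is the \emph{transductive} online model \cite{BKM97,KK05}. We work in the \emph{realizable} case, where $y_t=f(x_t)$ for an unknown member $f$ of a class $\F\subseteq\bits^\X$. Performance is measured by the number of mistakes
$$M_T=\sum_{t=1}^T\mathbf{1}\{\pred_t\neq y_t\}.$$

If computation is free, this problem is about as easy as learning from an i.i.d.\ sample. A class of VC dimension $d$ induces at most $(T+1)^d$ labelings of the sequence, and the Halving algorithm \cite{Lit88} applied to them makes $O(d\log T)$ mistakes. Our subject is whether the two problems remain equivalent for polynomial-time learners.

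The starting point is the work of Kakade and Kalai \cite{KK05}, who proved such an equivalence for proper \emph{agnostic} learning. Their method attaches random labels to the future points and fits a hypothesis to real and invented data together. Later methods of this kind attain regret $O(\sqrt{dT})$ with polynomially many empirical risk minimizations \cite{CS11,RSS12}. Randomly labeled data are far from realizable, so these reductions need an agnostic learner even when the true labels are noiseless. Kakade and Kalai left open whether efficient learnability in the batch and transductive online models is the same in the realizable case.

We answer this question in the negative. Assuming only that one-way functions exist, Theorem~\ref{thm:main} gives a class for which a consistent hypothesis can be found in polynomial time, while efficient transductive prediction is hardly better than tossing a coin. Theorem~\ref{thm:oracle} is an unconditional counterpart for learners that use a consistency oracle as a black box.

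The closest earlier result is Blum's separation of PAC learning from the ordinary mistake-bound model \cite{Blum94}. In his class, each example carries seeds of a pseudorandom tree \cite{GGM86} from which the labels of all earlier examples can be computed. We borrow this arrangement. By itself it does not survive in the transductive model, since the learner can read the seeds off the last example before making any prediction. We therefore encrypt the seeds and place the keys in the \emph{labels}. This has to meet two competing requirements. A batch learner faces an arbitrary distribution, so a key must be recoverable from \emph{every} large enough set of positive examples in a block. At the same time, each label is one bit, and it must stay almost unpredictable after the key of its block becomes known. We meet both requirements by letting a key force only a small random fraction of the labels to zero.

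Several other lines of work are related. Hazan and Koren \cite{HK16} proved lower bounds for online learning with optimization oracles when no unlabeled sequence is given. Mistake bounds exponential in the Littlestone dimension can be attained with a consistency oracle \cite{AADDF23,KS24}, and trade-offs between mistakes and oracle calls, including the transductive case, are studied in \cite{AHR25}. Voitovych, Shetty, Golowich and Rakhlin \cite{VSGR26} consider covariates drawn from a process that the learner can simulate. They give an exponential lower bound when only unconditional samples are available, and an efficient method based on conditional samples and an agnostic oracle. A known sequence is trivial to simulate, so Theorem~\ref{thm:oracle} shows that their agnostic oracle cannot be replaced by a consistency oracle, even for realizable labels.

\section{Separating the Two Models}

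Throughout, one-way functions and pseudorandom generators are secure against circuits of polynomial size. Functions in a class are represented by Boolean circuits, and $[p]=\{1,\ldots,p\}$. A transductive learner is \emph{efficient} if it runs in time polynomial in the size parameter $n$ and in $T$. It may be randomized and non-uniform, and its predictions need not come from the class.

\begin{theorem}
\label{thm:main}
Suppose that one-way functions exist. Then there are classes $\F_n$, $n\geq2$, of Boolean functions on strings of length $\poly(n)$ with the following properties.
\begin{enumerate}
\item[(i)] Every $f\in\F_n$ has a circuit of size $\poly(n)$. In particular, $\log|\F_n|\leq\poly(n)$.
\item[(ii)] A deterministic polynomial-time algorithm, given any sample labeled by a member of $\F_n$, returns a circuit of size $\poly(n)$ that computes a member of $\F_n$ and agrees with the sample.
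\item[(iii)] Let $T=T(n)$ be polynomially bounded. For every efficient transductive learner and all large enough $n$, there are $f\in\F_n$ and $x_1,\ldots,x_T$ on which
$$\mathbb{E}M_T\geq\left(\frac12-\frac1n\right)T.$$
\end{enumerate}
\end{theorem}

By (i), (ii) and Occam's razor \cite{BEHW87}, $\F_n$ is properly PAC learnable in polynomial time under every distribution: $\epsilon^{-1}\log(|\F_n|/\delta)$ examples give error at most $\epsilon$ with probability $1-\delta$. The class does not depend on the polynomial $T$. Thus no polynomial horizon lets an efficient learner bring its error rate down to, say, $0.49$, although Halving makes $\poly(n)$ mistakes at every horizon.

The theorem also applies to forecasters that output probabilities. Suppose an efficient forecaster assigns probability $p_t$ to the label that occurs on round $t$. Drawing $\pred_t$ from its forecast gives a learner with $\mathbb{E}M_T=\sum_t(1-\mathbb{E}p_t)$. On the sequence from (iii), Jensen's inequality gives
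\begin{align}
\label{eq:logloss}
\mathbb{E}\sum_{t=1}^T\log\frac1{p_t}\geq-T\log\left(\frac12+\frac1n\right)\geq T\left(\log2-\frac2n\right).
\end{align}
The target has zero loss, and the uniform mixture over $\F_n$ has loss at most $\log|\F_n|$. So the minimax regret under logarithmic loss is at most $\poly(n)$, while the regret of efficient forecasters is linear in $T$.

\section{Locks, Keys and Labels}
\label{sec:construction}

We now construct the class. The proofs of the four lemmas in this section are in the Appendix. We use one cryptographic fact: if one-way functions exist, then there are pseudorandom generators of any polynomial stretch \cite{HILL99}. Fix such a generator $G:\bits^n\to\bits^{6n^3}$, and write $G_j$ for its first $j$ output bits. Let $q$ be the power of two in $[n^3,2n^3)$, and set
$$k=4nq,\qquad L=2n^2.$$

Consider the complete binary tree of depth $n$. Its nodes are the strings $v$ of length at most $n$, and its leaves are identified with $1,\ldots,2^n$ from left to right. Let $\first(v)$ be the leftmost leaf below $v$, and let
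$$\Left(v)=\{u0:\ u1\text{ is a prefix of }v\}.$$
A string counts as a prefix of itself. The subtrees rooted at the at most $n$ nodes of $\Left(v)$ partition the leaves $s<\first(v)$.

The construction has two public parameters. The first is a function $H(s,u)\in\{0,\ldots,q-1\}$ of a leaf $s$ and a nonempty string $u$ of length at most $n$. It comes from a $k^2$-wise independent family with uniform values and $\poly(n)$ description length and evaluation time. For example, take polynomials of degree less than $k^2$ over the field with $2^{4n}$ elements and keep $\log_2q$ output bits. The second parameter is a string $R\in\bits^{3n}$.

\begin{definition}
The pair $(H,R)$ is \emph{good} if
\begin{enumerate}
\item[(a)] there is no set $S$ of $k$ leaves and set $U$ of $k$ strings such that $H(s,u)\neq0$ for all $s\in S$ and $u\in U$;
\item[(b)] $R\neq G_{3n}(\rho)\oplus G_{3n}(\rho')$ for all $\rho,\rho'\in\bits^n$.
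\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:good}
A uniformly random pair $(H,R)$ is good with probability at least $1-2^{1-n}$.
\end{lemma}

For $\pi\in\bits^L$ and $\rho=(\rho^1,\ldots,\rho^L)\in(\bits^n)^L$, define
$$\Com(\pi;\rho)=\big(G_{3n}(\rho^i)\oplus\pi^iR\big)_{i=1}^L,$$
where $\pi^i$ is the $i$th bit of $\pi$. This is Naor's commitment \cite{Naor91}. Under (b), its value determines $\pi$.

Let $w=(\sigma,H,R)$ with $\sigma\in\bits^n$. Give the root the seed $\sigma$. At each node $v$ with seed $\sigma_v$, read off from disjoint parts of $G(\sigma_v)$:
\begin{itemize}
\item the seeds $\sigma_{v0},\sigma_{v1}\in\bits^n$ of its children, if it has any;
\item a \emph{key} $K_v\in\bits^n$, a string $\rho_v\in(\bits^n)^L$, and a \emph{coin} $c_v\in\bits$.
\end{itemize}
For a node $v$ other than the root, the \emph{payload} $\pi_v$ lists the seeds $\sigma_u$ for $u\in\Left(v)$ and the keys $K_u$ of the nonempty proper prefixes $u$ of $v$. It is padded with zeros to length $L$. The \emph{lock} of $v$ is
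$$\Lambda_v=\Big(\Com(\pi_v;\rho_v),\ \ G_{L+Ln}(K_v)\oplus(\pi_v,\rho_v)\Big).$$

Let $v_1,\ldots,v_n$ be the nonempty prefixes of a leaf $s$. Call $s$ \emph{eligible} if
\begin{align}
\label{eq:eligible}
H(s,u)\neq0\quad\text{for every nonempty prefix $u$ of each of the keys }K_{v_1},\ldots,K_{v_n}.
\end{align}
The point and the label attached to $s$ are
$$x_s=(H,R,s,\Lambda_{v_1},\ldots,\Lambda_{v_n}),\qquad z_s=c_s\cdot\mathbf{1}\{s\text{ is eligible}\}.$$

\begin{definition}
The class $\F_n$ consists of the functions
$$f_{w,p,E}(x)=\mathbf{1}\big\{x=x_s\text{ for some }s\in[p]\cup E\text{ with }z_s=1\big\},$$
where $w=(\sigma,H,R)$ with $(H,R)$ good, $0\leq p\leq2^n$, and $E$ is a set of at most $nk$ leaves.
\end{definition}

A positive example below $v$ excludes only about a $1/q$ fraction of the candidates for each prefix of $K_v$. By condition (a), however, any $k$ such examples leave fewer than $k$ candidates of each length. The key can then be searched for one bit at a time, as in sequential decoding of tree codes \cite{Woz57}.

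\begin{lemma}
\label{lem:open}
Let $(H,R)$ be good and let $v$ be a node other than the root. Given $v$ and the points $x_s$ for any $k$ distinct leaves $s$ below $v$ with $z_s=1$, one can construct in time $\poly(n)$ a circuit that computes $s\mapsto(x_s,z_s)$ for all $s<\first(v)$.
\end{lemma}

The batch learner opens the rightmost lock for which it has enough examples. Few positive examples lie beyond that point, and it memorizes them.

\begin{lemma}
\label{lem:consistent}
The classes $\F_n$ satisfy part (ii) of Theorem~\ref{thm:main}.
\end{lemma}

The online learner can open locks as well. But every lock that stores a seed on the path to leaf $t$ belongs to a node lying wholly to the right of $t$. On round $t$, no label below such a node has been revealed.

\begin{lemma}
\label{lem:unpredictable}
Fix an efficient transductive learner and a polynomially bounded $T$. Draw $\sigma,H,R$ independently and uniformly, and run the learner on $x_1,\ldots,x_T$ with labels $z_1,\ldots,z_T$. Then, uniformly in $t\in[T]$,
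$$\Prob(\pred_t\neq z_t)\geq\frac12-\frac1{2n}-n^{-\omega(1)}.$$
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
To evaluate $f_{w,p,E}(x)$, read the leaf $s$ from $x$, compute $(x_s,z_s)$ by descending from the root, and compare. This proves (i). Part (ii) is Lemma~\ref{lem:consistent}. For (iii), sum Lemma~\ref{lem:unpredictable} over $t$. By Lemma~\ref{lem:good}, pairs $(H,R)$ that are not good contribute at most $2^{1-n}T$ to the expected number of mistakes. Hence, for large $n$, some $w$ with a good pair forces at least $(1/2-1/n)T$ expected mistakes. Its labels are realized by $f_{w,2^n,\emptyset}\in\F_n$.
\end{proof}

\section{An Unconditional Lower Bound}
\label{sec:oracle}

A \emph{consistency oracle} for $\F\subseteq\bits^{[T]}$ receives any set of labeled points. It returns the full table of a member of $\F$ that agrees with them, or reports that none exists. The queries may involve future points and arbitrary labels. In this section the learner has unlimited computing power, but can access $\F$ only through the oracle. The sequence is simply $x_t=t$.

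\begin{theorem}
\label{thm:oracle}
There is an absolute constant $C$ such that the following holds. Let $T=2^h$ with $h\geq1$, let $Q\geq1$, and let $\gamma\in(0,1/2)$. For every randomized learner making at most $Q$ oracle calls, there are a class $\F\subseteq\bits^{[T]}$ with
$$\log_2|\F|\leq\frac{Ch^3}{\gamma}\log\frac{2Qh}{\gamma},$$
a consistency oracle for $\F$, and a target in $\F$, for which $\mathbb{E}M_T\geq(1/2-\gamma)T$.
\end{theorem}

In particular, once $d$ exceeds a constant multiple of $\log^4T$, making fewer than $T/4$ expected mistakes on all classes of size at most $2^d$ requires $\exp(\Omega(d/\log^3T))$ calls. For comparison, $O(T2^d)$ calls suffice to list the class and make at most $d$ mistakes. As in \eqref{eq:logloss}, the theorem also gives regret at least $(\log2-2\gamma)T$ under logarithmic loss.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:oracle}}]
Put $\eta=\gamma/h$ and $m=\lceil(2/\eta)\log(2Qh/\gamma)\rceil$. Draw $z\in\bits^T$ uniformly. Independently for each $s\in[T]$ and $j\in[h]$, give $s$ a \emph{mark of level $j$} with probability $\eta$.

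A dyadic interval of depth $j$ has length $2^{h-j}$. For such an interval $I$, let $P(I)$ be the set of $s\in I$ having a mark of level less than $j$. Let $\I_t$ consist of the right siblings of the dyadic intervals that contain $t$. These at most $h$ intervals partition $\{t+1,\ldots,T\}$. We use the following property of dyadic intervals.
\begin{quote}
$(*)$ Let $a\leq b$ and $I\in\I_a$. If $\min I>b$, then $I\in\I_b$. Otherwise, every interval of $\I_b$ that meets $I$ is a proper subinterval of $I$.
\end{quote}

Let $\F_t$ be the set of all $f\in\bits^{[T]}$ such that
\begin{itemize}
\item $f(s)=z_s$ for $s<t$, and also for $s=t$ if $t$ has a mark;
\item for each $I\in\I_t$, the function $f$ equals $z$ on $P(I)$ and has at most $m$ ones on $I\setminus P(I)$.
\end{itemize}
Take $\F=\bigcup_{t=1}^T\F_t$, with target $z\in\F_T$. Then $|\F|\leq2T(T+1)^{mh}$, which gives the stated size. The oracle finds the least $t$ for which $\F_t$ has a consistent member, and returns the lexicographically first one.

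Fix a round $t$. Let $V_t$ record the following data:
\begin{itemize}
\item all marks of the points $s\leq t$, the labels $z_s$ for $s<t$, and $z_t$ if $t$ has a mark;
\item for each $I\in\I_t$, the marks in $I$ of level less than $\depth(I)$, and the labels on $P(I)$.
\end{itemize}
By $(*)$, $V_t$ determines $\F_1,\ldots,\F_t$. It therefore determines the \emph{truncated oracle}, which applies the same rule to $\F_1\cup\cdots\cup\F_t$. Run the learner with the truncated oracle until it outputs $\pred_t$. Its queries and its prediction are functions of $V_t$ and its own coins. When $t$ has no mark, $z_t$ is a fair bit given $V_t$. This run therefore errs on round $t$ with probability at least $(1-\eta)^h/2\geq1/2-\gamma/2$.

It remains to compare the two oracles. They differ on a query $S$ only if $S$ agrees with some $f\in\F_u$, $u>t$, and with no member of $\F_t$. Fix such an $f$, and note that $f=z$ on $[t]$. Consider an interval $I\in\I_t$. If $\min I>u$, then $I\in\I_u$, so $f$ already meets the requirement of $\F_t$ on $I$. If $\min I\leq u$, we claim that
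\begin{align}
\label{eq:pinned}
f(s)=z_s\quad\text{for every $s\in I$ with a mark of level at most }\depth(I).
\end{align}
For $s\leq u$, this is the first condition defining $\F_u$. For $s>u$, the interval $J\in\I_u$ containing $s$ is deeper than $I$ by $(*)$, and so $s\in P(J)$.

On each $I\in\I_t$ with $\min I\leq u$, reset $f$ to zero at all points of $I\setminus P(I)$ that $S$ does not label $1$. The resulting function still agrees with $S$, so it is not in $\F_t$. By \eqref{eq:pinned}, the only possible reason is that $S$ labels more than $m$ points of one such set $I\setminus P(I)$ with $1$. Again by \eqref{eq:pinned}, none of these points has both $z_s=0$ and a mark of level $\depth(I)$.

Given $V_t$ and the learner's coins, the queries of the truncated run are fixed. Under the same conditioning, each point of $I\setminus P(I)$ has $z_s=0$ and a mark of level $\depth(I)$ with probability $\eta/2$, independently of the others. By a union bound over queries and intervals, the oracles differ on some query of the truncated run with probability at most
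$$Qh(1-\eta/2)^m\leq\gamma/2.$$
Outside this event, the true and truncated runs coincide. Hence $\Prob(\pred_t\neq z_t)\geq1/2-\gamma$ in the true run. Summing over $t$ and fixing the best choice of $z$ and of the marks finishes the proof.
\end{proof}

Some loss from $1/2$ is unavoidable, because Yao's next-bit argument \cite{Yao82} always yields a small advantage.

\begin{lemma}
\label{lem:advantage}
Let $d$ be an integer with $|\F|\leq2^d$. With one call to a consistency oracle per round, a transductive learner can ensure $\mathbb{E}M_T\leq\frac T2-\frac12\lfloor\frac{T}{d+1}\rfloor$ on every realizable sequence.
\end{lemma}

Together, Theorem~\ref{thm:oracle} and Lemma~\ref{lem:advantage} show that, for $d<T$, the best advantage per round that polynomially many calls can guarantee over coin tossing is $1/d$, up to factors polylogarithmic in $T$.

\section{Discussion and Open Questions}

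Knowledge of the unlabeled sequence closes the statistical gap between batch and online classification. It also closes the computational gap when a proper agnostic learner is available. Our results show that a learner for noiseless data is not enough for this purpose.

We mention two questions that the proofs do not address. First, Theorem~\ref{thm:oracle} concerns consistency oracles. An oracle that minimizes empirical error on arbitrary data gives $O(\sqrt{dT})$ mistakes, and we have not determined the best bound it allows on realizable sequences. Second, the class of Section~\ref{sec:construction} was designed for the separation. It would be interesting to find a natural geometric or algebraic class with the same behavior.

\appendix

\section{Proofs}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:good}}]
There are at most $2^{nk}\cdot2^{(n+1)k}$ choices of $(S,U)$. By $k^2$-wise independence, each violates (a) with probability $(1-1/q)^{k^2}\leq e^{-4nk}$. Thus (a) fails with probability at most $e^{-nk}\leq2^{-n}$. Condition (b) excludes at most $2^{2n}$ of the $2^{3n}$ values of $R$.
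\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:open}}]
Let $S$ be the given set of leaves. Each given point contains $H$, $R$, and the locks of all nonempty prefixes of $v$. Let $U_0$ contain only the empty string, and for $j=1,\ldots,n$ compute
$$U_j=\big\{ub:\ u\in U_{j-1},\ b\in\bits,\ H(s,ub)\neq0\text{ for all }s\in S\big\}.$$
Condition (a) gives $|U_j|<k$, so this takes polynomial time. Every $s\in S$ is eligible and lies below $v$. By \eqref{eq:eligible} and induction, $U_j$ contains the prefix of $K_v$ of length $j$. In particular, $K_v\in U_n$.

For each $K\in U_n$, add $G_{L+Ln}(K)$ to the second component of $\Lambda_v$, obtaining a pair $(\pi,\rho)$. Test whether $\Com(\pi;\rho)$ equals the first component. The test succeeds for $K=K_v$, and by (b) every success has $\pi=\pi_v$. We have thus recovered the payload.

Now let $s<\first(v)$, and let $u$ be the unique member of $\Left(v)$ that is a prefix of $s$. The nonempty prefixes of $s$ that are shorter than $u$ are proper prefixes of $v$. Their keys are in $\pi_v$, and their locks are in the given points. Every other nonempty prefix $u'$ of $s$ extends $u$, so $K_{u'}$, $\rho_{u'}$ and $c_{u'}$ can be derived from $\sigma_u$. Each member of $\Left(u')$ either belongs to $\Left(v)$ or lies below $u$, so its seed is available too. Hence we can compute $\pi_{u'}$ and $\Lambda_{u'}$. This gives $x_s$ and $z_s$ in time $\poly(n)$. Hard-wiring $v$, $\pi_v$ and one of the given points into this procedure yields the circuit.
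\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:consistent}}]
Suppose the sample is labeled by $f_{w,p_0,E_0}$. Every positive example is a point $x_s$ with $z_s=1$. Let $P$ be the set of these leaves $s$, which can be read from the examples. Call a node other than the root \emph{heavy} if at least $k$ elements of $P$ lie below it. The heavy nodes are found by examining the prefixes of the elements of $P$.

If there is no heavy node, put $p^*=0$. Otherwise choose a heavy $v$ maximizing $\first(v)$, put $p^*=\first(v)-1$, and apply Lemma~\ref{lem:open}. In either case we can compute $(x_s,z_s)$ for all $s\leq p^*$.

The leaves greater than $p^*+1$ are partitioned by at most $n$ subtrees, rooted at the right siblings of the prefixes of leaf $p^*+1$. Each of these subtrees starts after $p^*+1$, so none of their roots is heavy. Therefore
\begin{align}
\label{eq:few}
|P\setminus[p^*]|\leq1+n(k-1)\leq nk.
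\end{align}

For each negative example, read its leaf $s$ and test whether $s\leq p^*$, the example equals $x_s$, and $z_s=1$. If no negative example passes this test, let $p=p^*$. Otherwise let $p+1$ be the least leaf among those that pass. Set $E=P\setminus[p]$.

In the first case, $|E|\leq nk$ by \eqref{eq:few}. In the second case, $x_{p+1}$ is labeled $0$ although $z_{p+1}=1$. This forces $p_0\leq p$, and hence $E\subseteq E_0$. So $f_{w,p,E}\in\F_n$ in both cases.

This function accepts every positive example. It rejects every negative example, by the choice of $p$ and because $E\subseteq P$. Finally, it is computed by a circuit of size $\poly(n)$, built from the circuit of Lemma~\ref{lem:open} (if $p>0$), the threshold $p$, and the list of sample points $(x_s)_{s\in E}$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:unpredictable}}]
Take $n$ large enough that $T\leq2^n$, and fix $t$. Consider the experiment that generates $x_1,\ldots,x_T$ and $z_1,\ldots,z_t$, runs the learner until it outputs $\pred_t$, and reports whether $\pred_t\neq z_t$. Call a node \emph{visible} if $\first(v)\leq T$. There are at most $nT+1$ visible nodes, and the experiment uses no lock of any other node.

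We modify the experiment by two kinds of steps. To \emph{refresh} $v$ is to replace $G(\sigma_v)$ by an independent uniform string, from which the children's seeds, $K_v$, $\rho_v$ and $c_v$ are then read. To \emph{erase} $v$ is to replace $\Lambda_v$, wherever it occurs, by one independent uniform string. The steps are ordered by the following recursive procedure, started at the root.
\begin{quote}
\textsc{Visit}$(v)$:
\begin{enumerate}
\item If $v$ is not visible, or all leaves below $v$ are less than $t$, return.
\item Refresh $v$.
\item If $v$ is not a leaf, call \textsc{Visit}$(v1)$ and then \textsc{Visit}$(v0)$.
\item If $\first(v)>t$, erase $v$.
\end{enumerate}
\end{quote}
If $\first(v)>t$, then \textsc{Visit}$(v)$ erases every visible node in the subtree of $v$. We check that each step changes the probability of a mistake negligibly.

\emph{Refreshing $v$.} The seed $\sigma_v$ is uniform, because $v$ is the root or its parent has been refreshed. Apart from $G(\sigma_v)$, this seed enters only the payloads $\pi_{v'}$ with $v\in\Left(v')$. Such a $v'$ exists only if $v=u0$ for some $u$, and then $v'$ is in the subtree of $u1$. Some leaf below $v$ is at least $t$, so $\first(u1)>t$. The call \textsc{Visit}$(u1)$ has already finished, and thus every visible such $v'$ has been erased. The current experiment therefore depends on $\sigma_v$ only through $G(\sigma_v)$. The step is one application of the security of $G$.

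\emph{Erasing $v$.} The node $v$ has been refreshed, so $K_v$ and $\rho_v$ are uniform and independent. Outside $\Lambda_v$, the key $K_v$ enters only the labels of leaves below $v$ and the payloads of proper descendants of $v$. Those labels are unused, since $\first(v)>t$. Those descendants are erased or not visible. Hence the experiment depends on $K_v$ only through the pad $G_{L+Ln}(K_v)$, which we may replace by a uniform string.

The second component of $\Lambda_v$ is now uniform and independent of everything else. The string $\rho_v$ is then used only in $\Com(\pi_v;\rho_v)$, through the $L$ strings $G_{3n}(\rho_v^i)$. Replacing these one at a time by uniform strings makes the first component uniform and independent as well. The step costs $L+1$ applications of the security of $G$.

Altogether we use at most $(L+2)(nT+1)$ applications. In each, the rest of the experiment is simulated by a circuit whose size is bounded by a single polynomial in $n$, independent of $t$ and of the step. The total change in the probability of a mistake is therefore $n^{-\omega(1)}$, uniformly in $t$.

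In the final experiment, leaf $t$ has been refreshed. Its coin $c_t$ is a uniform bit that enters nothing except $z_t$. It is thus independent of $\pred_t$ and of the eligibility of $t$, jointly. When $t$ is eligible we have $z_t=c_t$, so
$$\Prob(\pred_t\neq z_t)\geq\tfrac12\,\Prob(t\text{ is eligible}).$$
The keys are independent of $H$, so each of the at most $n^2$ conditions in \eqref{eq:eligible} fails with probability $1/q$. Leaf $t$ is therefore eligible with probability at least $1-n^2/q\geq1-1/n$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:advantage}}]
Split the rounds into blocks of length $d+1$, and guess at random on any leftover rounds. On the $i$th round of a block, label its first $i-1$ points correctly and its remaining points with fresh fair bits. Let $b$ be the bit given to the current point. Predict $b$ if the oracle finds this labeling of the block consistent, and $1-b$ otherwise.

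Let $a_i$ be the probability of consistency when the first $i$ labels are correct and the rest are random. Let $a_i'$ be the same probability with the $i$th label reversed, so that $a_{i-1}=(a_i+a_i')/2$. The $i$th prediction is correct with probability
$$\tfrac12a_i+\tfrac12(1-a_i')=\tfrac12+a_i-a_{i-1}.$$
Realizability gives $a_{d+1}=1$, and $a_0\leq|\F|2^{-(d+1)}\leq1/2$. Summing over $i$, each block saves at least $1/2$ of a mistake in expectation over random guessing.
\end{proof}

\end{document}
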